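\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bt}{\widetilde{\bb}}
\newcommand{\Bt}{\widetilde{\B}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\DM}{\mathcal{DM}^{\infty}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LLN}{\mathcal{L}^N}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
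\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The chain rule for divergences by doubling of variables]
{On the chain rule formula for divergences:\\ a proof by doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of the formula of Crasta and De Cicco for the
divergence of $\B(x,u(x))$, where $u$ has bounded variation and $\B(\cdot,t)$ is a
divergence--measure field. Testing $\B(y,u(x))$ in the two variables separately
reduces the formula to the autonomous chain rule and dominated convergence.
Level sets, pairings and weak normal traces are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A basic tool in the study of conservation laws
\[
u_t+\Div\B(x,u)=0
\]
with a flux discontinuous in $x$ is a formula for the divergence of
$\vv(x):=\B(x,u(x))$ when $u$ has bounded variation. Crasta and De Cicco
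\cite[Theorem~4.7]{CD} obtained one for fluxes such that $\B(x,\cdot)$ is of class
$C^1$ and $\B(\cdot,t)$ is a divergence--measure field, with traces $\B^\pm$ on a
rectifiable set $\NN$. Setting $\bb:=\partial_t\B$, it reads
\begin{equation}\label{f:intro}
\begin{split}
\Div\vv={}&\Div^a_x\B(x,u)\,\LLN+\Div^c_x\B(x,\ut)+\bt(x,\ut)\cdot\Dt u\\
&+\big[\B^+(x,u^+)-\B^-(x,u^-)\big]\cdot\nu\;\hh\res(\NN\cup J_u).
\end{split}
\end{equation}
Our purpose is to give a simpler proof of this theorem.

\medskip
We first recall the earlier work. When $\B$ does not depend on $x$, the formula is
Vol'pert's \cite{Vol}. Fields with summable divergence were treated by De Cicco and
Leoni \cite{DL} for $u\in W^{1,1}$. A $BV$ dependence on $x$ was considered by
De Cicco, Fusco and Verde \cite{DFV} and, for vector valued $u$, by Ambrosio, Crasta,
De Cicco and De Philippis \cite{ACDD}.

The proof of \eqref{f:intro} in \cite{CD} applies a nonautonomous chain rule to a
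mollification of $\B$, and passes to the limit by the method of \cite{DFV}, to which
it refers for the details. The outcome is expressed through the level sets of $u$.
It is converted into \eqref{f:intro} by a lemma of \cite{DFV} on the precise
representatives of these sets, followed by a recombination of the jump terms.

Later papers work without strong traces, and replace the product
$\bt(x,\ut)\cdot\Dt u$ by a pairing in the spirit of Anzellotti \cite{Anz}.
The pairing is constructed in \cite{CDext}, first for $u\in W^{1,1}$ and then for
$u\in BV$, with the help of the weak normal traces of \cite{ACM}. Its density is
described in \cite{CCDM,CDvar} and in the recent paper \cite{CDM}, by means of coarea
formulas and of traces on level sets. These results apply to more general fields, but
they reach \eqref{f:intro} only through a considerable amount of theory.

\medskip
Our proof starts from the field $\B(y,u(x))$, in which the two sources of
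irregularity depend on different variables. Its divergence in $y$ is given by the
assumptions, and its divergence in $x$ by the \emph{autonomous} chain rule. We add
the two, test with $\phi(x)\rho_\eps(x-y)$, and let $\eps\to0$. In the only delicate
term, the one containing $\Div_x\B$, the mollifier then acts on a Lipschitz function
of $u$, while the point $y$ seen by the singular measure stays fixed. So the limit can
be taken pointwise. This gives \eqref{f:intro} outside $\NN$. On $\NN$ the formula is
just the jump relation for the single field $\vv$.

The test function is borrowed from Kru\v{z}kov's doubling of variables \cite{Kru}.
The regularized field it produces is the one used in \cite{DFV,CD,CDext}, and the
intermediate formula \eqref{f:sym} below is the compact form of the theorem noted in
\cite[Remark~4.10]{CD} (see also \cite{CDext}). What is different here is the way to
reach it. We use no result from these papers: besides textbook facts on measures and
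$BV$ functions, we quote only that the divergence of a bounded field does not charge
$\hh$--null sets. Two assumptions of \cite{CD} turn out to be unnecessary.

\medskip
The paper is organized as follows. Section~\ref{s:BV} recalls the autonomous chain
rule. Section~\ref{s:div} contains the assumptions, the theorem and its complete
proof. Section~\ref{s:cantor}, which the proof does not use, concerns the meaning of
$\Div^c_x\B$. As in the decomposition formulas of \cite{CD}, we take it to be the
singular part of $\Div_x\B$ outside $\NN$. We show that this is the usual Cantor part
if $\bb(\cdot,t)$ has approximate limits outside $\NN$. If only its averages are
assumed to converge, the two may differ, and \eqref{f:intro} is then false for the
usual Cantor part.

\section{The autonomous chain rule for $u\in BV$}
\label{s:BV}

Our notation follows \cite{AFP}. Radon measures are only locally finite, and
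\emph{rectifiable} means Borel and countably $\hh$--rectifiable. A function
$w\in L^\infty_{\rm loc}$ has \emph{traces} $w^\pm(x)$ at $x$, with respect to a unit
vector $\nu$, if
\[
w(x+\eps z)\to w^\pm(x)\quad\text{in } L^1\big(\{z\in B_1:\ \pm z\cdot\nu>0\}\big)
\quad\text{as }\eps\to0 .
\]
If the two traces agree, their value is the \emph{approximate limit} of $w$ at $x$.
We say that $w$ has traces on a rectifiable set, oriented by a normal field $\nu$, if
it has traces with respect to $\nu(x)$ at $\hh$--a.e.\ point $x$ of the set.

Let $u\in BV_{\rm loc}(\R^N)\cap L^\infty_{\rm loc}(\R^N)$. We denote by $S_u$ the set
where the approximate limit $\ut$ does not exist and by $J_u$ the jump set, and we put
$u^\pm:=\ut$ outside $S_u$. We recall from
\cite[Theorems~3.77, 3.78 and Proposition~3.92]{AFP} that:
\begin{itemize}
\item $J_u$ is rectifiable and $\hh(S_u\setminus J_u)=0$;
\item $u$ has traces on every oriented rectifiable set;
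\item $Du=\Dt u+(u^+-u^-)\,\nu\,\hh\res J_u$, where the diffuse part
$\Dt u=\nabla u\,\LLN+D^cu$ vanishes on sets of $\sigma$--finite $\hh$ measure.
\end{itemize}

\begin{theorem}[Vol'pert, see {\cite[Theorem~3.96]{AFP}}]\label{t:volpert}
If $\bg\in C^1(\R;\R^N)$, then
\[
\Div[\bg(u)]=\bg'(\ut)\cdot\Dt u+[\bg(u^+)-\bg(u^-)]\cdot\nu\;\hh\res J_u .
\]
\end{theorem}

\section{The chain rule for divergence--measure fields}
\label{s:div}

\subsection{Divergence--measure fields}

Let $\DM$ be the space of fields $\A\in L^\infty_{\rm loc}(\R^N;\R^N)$ such that
$\Div\A$ is a Radon measure. For these fields $|\Div\A|\ll\hh$
\cite[Proposition~3.1]{CF}. (One covers a compact null set by small balls and tests
with the associated cut-off function, whose gradient is small in $L^1$.)

We fix a radial, radially nonincreasing mollifier $\rho\in C^\infty_c(B_1)$, and set
$\rho_\eps(x):=\eps^{-N}\rho(x/\eps)$. Let $c>0$ be the integral of $\rho$ over any
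hyperplane through the origin. The next lemma is standard (for (b), compare
\cite[Lemma~4.2]{CD}); we include the proof.

\begin{lemma}\label{l:rect}
Let $\Sigma$ be a rectifiable set oriented by $\nu$.
\begin{itemize}
\item[(a)] If $\mu$ is a real Radon measure and $|\mu|\ll\hh$, then
$\mu\res\Sigma=g\,\hh\res\Sigma$, where
$c\,g(x)=\lim_{\eps\to0}\eps\,(\rho_\eps*\mu)(x)$ for $\hh$--a.e.\ $x\in\Sigma$.
\item[(b)] If $\A\in\DM$ has traces on $\Sigma$, then
$\Div\A\res\Sigma=(\A^+-\A^-)\cdot\nu\;\hh\res\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\Sigma$ is a $C^1$ hypersurface. The density $g$ exists by the
Radon--Nikod\'ym theorem, and $\eps\,\rho_\eps*(\mu\res\Sigma)\to c\,g$ at the
Lebesgue points of $g$ on $\Sigma$. The remainder $\mu\res(\R^N\setminus\Sigma)$ does
not affect the limit, because its total variation has zero $(N-1)$--density at
$\hh$--a.e.\ point of $\Sigma$ \cite[Theorem~2.56]{AFP}.

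(b) Since $\int_{\{\pm z\cdot\nu>0\}}\nabla\rho\,dz=\mp c\,\nu$, wherever the traces
exist we have
\begin{equation}\label{f:blow}
\eps\,(\rho_\eps*\Div\A)(x)=-\int_{B_1}\nabla\rho(z)\cdot\A(x+\eps z)\,dz
\longrightarrow c\,[\A^+(x)-\A^-(x)]\cdot\nu(x).
\end{equation}
Now apply (a).
\end{proof}

\subsection{Assumptions on the vector field $\bb$}

Let $\bb\colon\R^N\times\R\to\R^N$ be a locally bounded Borel function, and set
\[
\B(x,t):=\int_0^t\bb(x,s)\,ds .
\]
We make the following assumptions, numbered as in \cite[Section~4.2]{CD}.
\begin{itemize}
\item[(i)] The functions $\bb(x,\cdot)$, for $x$ outside an $\LLN$--null set, are
equicontinuous on bounded intervals.
\item[(ii)] $\bb(\cdot,t)\in\DM$ for a.e.\ $t\in\R$.
\item[(iii)] The least upper bound $\sigma$ of the measures $|\Div_x\bb(\cdot,t)|$ is
a Radon measure.
\item[(v)] The set
$\NN:=\{x:\ \liminf_{r\to0}r^{1-N}\sigma(B_r(x))>0\}$
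is rectifiable. We orient it by a normal field $\nu$.
\item[(vi)] For every $t$, the averages of $\bb(\cdot,t)$ over $B_r(x)$ converge as
$r\to0$, for $\hh$--a.e.\ $x\notin\NN$.
\item[(vii)] For every $t$, the field $\bb(\cdot,t)$ has traces on $\NN$.
\end{itemize}
In \cite{CD} it is also required that $\hh\res\NN$ be locally finite and, as
assumption (iv), that the diffuse part of $\Div_x\bb(\cdot,t)$ have a modulus of
continuity in $t$. We need neither. Note that $\sigma\ll\hh$, since $\sigma$ is the
least upper bound of measures with this property.

\subsection{Preliminary results}

The terms of \eqref{f:intro} are evaluated at values of $t$ that depend on $x$, so we
need representatives defined for all $t$ at once. The two lemmas below provide them
(compare \cite[Section~3]{ACDD} and \cite[Lemma~3.1]{CDext}). We write
$\bb_\eps(\cdot,t):=\rho_\eps*\bb(\cdot,t)$ and $\B_\eps(\cdot,t):=\rho_\eps*\B(\cdot,t)$.

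\begin{lemma}\label{l:rep}
For $\hh$--a.e.\ $x$, the following holds for all $t\in\R$. The averages of
$\bb(\cdot,t)$ over $B_r(x)$ have a limit $\bt(x,t)$, and
\[
\bb_\eps(x,t)\to\bt(x,t),\qquad
\B_\eps(x,t)\to\Bt(x,t):=\int_0^t\bt(x,s)\,ds .
\]
If $x\in\NN$, then $\bb(\cdot,t)$ and $\B(\cdot,t)$ have traces $\bb^\pm(x,t)$ and
$\B^\pm(x,t)=\int_0^t\bb^\pm(x,s)\,ds$ at $x$.
Moreover, $\bt(x,\cdot)=\bb(x,\cdot)$ for $\LLN$--a.e.\ $x$.
\end{lemma}

\begin{proof}
Discard the exceptional sets of (vi) and (vii) for rational $t$. By (i), the maps
$t\mapsto\bb(x+r\,\cdot\,,t)\in L^1(B_1)$, $r>0$, are equicontinuous on bounded
intervals. Hence the limits in (vi) and (vii) exist for all $t$, and are continuous in
$t$. On $\NN$ the averages converge because the traces exist. Since $\rho_\eps$ is a
mean of normalized characteristic functions of balls $B_r$, $r\le\eps$, we get
$\bb_\eps\to\bt$. The assertions on $\B$ follow by dominated convergence in $s$. The
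last assertion follows from Lebesgue's theorem for rational $t$, and continuity.
\end{proof}

Outside $\NN$ we put $\B^\pm:=\Bt$.

\begin{lemma}\label{l:F}
There is a Borel function $F\colon\R^N\times\R\to\R$ such that $F(x,\cdot)$ is
$1$--Lipschitz and $F(x,0)=0$ for every $x$, and
$\Div_x\B(\cdot,t)=F(\cdot,t)\,\sigma$ for every $t$.
\end{lemma}

\begin{proof}
For $s<t$ and $\phi\in C^1_c(\R^N)$, Fubini's theorem and (iii) give
\[
\Big|\int\nabla\phi\cdot[\B(x,t)-\B(x,s)]\,dx\Big|
\le\int_s^t\Big|\int\nabla\phi\cdot\bb(x,\tau)\,dx\Big|\,d\tau
\le(t-s)\int|\phi|\,d\sigma .
\]
Thus the distributions $\mu_t:=\Div_x\B(\cdot,t)$ are measures, with $\mu_0=0$ and
$|\mu_t-\mu_s|\le|t-s|\,\sigma$. Define
$F(x,t):=\limsup_{k}\mu_t(B_{1/k}(x))/\sigma(B_{1/k}(x))$ for $x$ in the support of
$\sigma$, and $F:=0$ elsewhere. This function is Borel in $x$ and $1$--Lipschitz in
$t$, and $\mu_t=F(\cdot,t)\,\sigma$ by Besicovitch's differentiation theorem
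\cite[Theorem~2.22]{AFP}.
\end{proof}

Let $\sigma^c$ be the restriction to $\R^N\setminus\NN$ of the singular part of
$\sigma$. Since $\LLN(\NN)=0$,
\begin{equation}\label{f:split}
\sigma\res(\R^N\setminus\NN)=\frac{d\sigma}{d\LLN}\,\LLN+\sigma^c .
\end{equation}
As in \cite[Corollary~4.6(c)]{CD}, we split $\Div_x\B(\cdot,t)$ into its absolutely
continuous part, its restriction to $\NN$, and a remainder $\Div^c_x\B(\cdot,t)$. The
densities of the first and of the last, in their versions continuous in $t$, are
\begin{equation}\label{f:parts}
\Div^a_x\B(x,t)=F(x,t)\,\frac{d\sigma}{d\LLN}(x),\qquad
\frac{d\Div^c_x\B}{d\sigma}(x,t)=F(x,t)\,\frac{d\sigma^c}{d\sigma}(x).
\end{equation}

\subsection{Main result}

We extend $\nu$ to a normal field on $\NN\cup J_u$, and label the traces of $u$
accordingly.

\begin{theorem}[Crasta--De Cicco]\label{t:main}
Let $\bb$ satisfy {\rm(i)--(iii)} and {\rm(v)--(vii)}, and let
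$u\in BV_{\rm loc}(\R^N)\cap L^\infty_{\rm loc}(\R^N)$. Then $\vv(x):=\B(x,u(x))$
belongs to $\DM$, and for every $\phi\in C^1_c(\R^N)$
\begin{equation}\label{f:main}
\begin{split}
\int\nabla\phi\cdot\vv\,dx={}&
-\int\phi\,\Div^a_x\B(x,u)\,dx-\int\phi\,\frac{d\Div^c_x\B}{d\sigma}(x,\ut)\,d\sigma\\
&-\int\phi\,\bt(x,\ut)\cdot\nabla u\,dx-\int\phi\,\bt(x,\ut)\cdot dD^cu\\
&-\int_{\NN\cup J_u}\phi\,\big[\B^+(x,u^+)-\B^-(x,u^-)\big]\cdot\nu\,d\hh .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
\textsl{Step 1: doubling of variables.}
Fix $\phi$, let $0<\eps<1$, and set $\psi(x,y):=\phi(x)\rho_\eps(x-y)$. Since
$\nabla_y\psi+\nabla_x\psi=\nabla\phi(x)\,\rho_\eps(x-y)$, we have
\[
\int\nabla\phi\cdot\B_\eps(x,u(x))\,dx
=\iint(\nabla_y\psi+\nabla_x\psi)\cdot\B(y,u(x))\,dx\,dy .
\]
For fixed $x$, Lemma~\ref{l:F} with $t=u(x)$ gives
\[
\int\nabla_y\psi\cdot\B(y,u(x))\,dy=-\int\psi\,F(y,u(x))\,d\sigma(y).
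\]
For a.e.\ fixed $y$, Theorem~\ref{t:volpert} with $\bg=\B(y,\cdot)$ gives
\[
\int\nabla_x\psi\cdot\B(y,u(x))\,dx
=-\int\psi\,\bb(y,\ut)\cdot d\Dt u
-\int_{J_u}\psi\,[\B(y,u^+)-\B(y,u^-)]\cdot\nu\,d\hh .
\]
We integrate these identities in $x$ and in $y$ respectively, and add them. By
Fubini's theorem,
\begin{equation}\label{f:eps}
\begin{split}
\int\nabla\phi\cdot\B_\eps(x,u)\,dx={}&-\int I_\eps\,d\sigma
-\int\phi\,\bb_\eps(x,\ut)\cdot d\Dt u\\
&-\int_{J_u}\phi\,[\B_\eps(x,u^+)-\B_\eps(x,u^-)]\cdot\nu\,d\hh ,
\end{split}
\end{equation}
where
\[
I_\eps(y):=\int_{B_1}\phi(y+\eps z)\,F\big(y,u(y+\eps z)\big)\,\rho(z)\,dz .
\]

\medskip\noindent
\textsl{Step 2: passage to the limit.}
If $y\notin S_u\setminus J_u$, then $u(y+\eps z)\to u^\pm(y)$ in $L^1$ on two opposite
half-balls, each carrying half of the mass of $\rho$. Since $F(y,\cdot)$ is Lipschitz,
\[
I_\eps(y)\to\tfrac12\,\phi(y)\,\big[F(y,u^+(y))+F(y,u^-(y))\big].
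\]
This holds $\hh$--a.e., hence $\sigma$--a.e. The other three integrands in
\eqref{f:eps} converge by Lemma~\ref{l:rep}, almost everywhere for the respective
measures. All four integrands vanish outside a fixed compact set. The first three are
bounded uniformly in $\eps$, and the last is bounded by a constant times $|u^+-u^-|$.
By dominated convergence,
\begin{equation}\label{f:sym}
\begin{split}
\Div\vv={}&\frac{F(x,u^+)+F(x,u^-)}{2}\,\sigma+\bt(x,\ut)\cdot\Dt u\\
&+\big[\Bt(x,u^+)-\Bt(x,u^-)\big]\cdot\nu\;\hh\res J_u .
\end{split}
\end{equation}
In particular $\vv\in\DM$. It remains to compare $\Div\vv$ with the measure given by
\eqref{f:main}, separately outside $\NN$ and on $\NN$.

\medskip\noindent
\textsl{Step 3: outside $\NN$.}
For $x\notin\NN$, the quantity
$\eps\,(\rho_\eps*\sigma)(x)\le\rho(0)\,\eps^{1-N}\sigma(B_\eps(x))$ has lower limit
zero. Hence $\sigma(J_u\setminus\NN)=0$ by Lemma~\ref{l:rect}(a), and so $u^\pm=\ut$
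at $\sigma$--a.e.\ point outside $\NN$. There the first term of \eqref{f:sym} is
therefore $F(x,\ut)\,\sigma$, which by \eqref{f:split} and \eqref{f:parts} gives the
first line of \eqref{f:main}. The other two terms give the other two lines, because
$\B^\pm=\Bt$ outside $\NN$.

\medskip\noindent
\textsl{Step 4: on $\NN$.}
The measures $\LLN$, $\sigma^c$ and $|\Dt u|$ vanish on $\NN$, so only the last line of
\eqref{f:main} is present. For $\hh$--a.e.\ $x\in\NN$ and for $y$ near $x$,
\[
|\vv(y)-\B^\pm(x,u^\pm(x))|
\le L\,|u(y)-u^\pm(x)|+|\B(y,u^\pm(x))-\B^\pm(x,u^\pm(x))|,
\]
where $L$ is a local bound for $|\bb|$. By Lemma~\ref{l:rep}, it follows that $\vv$
has traces $\B^\pm(x,u^\pm(x))$ on $\NN$. Lemma~\ref{l:rect}(b) now gives
\[
\Div\vv\res\NN=\big[\B^+(x,u^+)-\B^-(x,u^-)\big]\cdot\nu\;\hh\res\NN .
\qedhere
\]
\end{proof}

\section{On the Cantor part of the divergence}
\label{s:cantor}

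The \emph{intrinsic} Cantor part of a divergence is the portion of its singular part
that vanishes on sets of $\sigma$--finite $\hh$ measure. The symbol $\Div^c$ is
introduced with this meaning in \cite[Section~4.1]{CD}. In the decomposition formulas
that follow there, it is identified with the singular part outside $\NN$, which is
our definition.

With the intrinsic meaning, formula \eqref{f:main} for constant $u$ says precisely
that this identification is correct. Hence Theorem~\ref{t:main} gives the intrinsic
version of \eqref{f:main} for every field $\bb$ for which that version is true. This
is so when the limit in (vi) is an approximate limit, which is how (vi) is used in
\cite[Corollary~4.6(b)]{CD}.

\begin{proposition}\label{p:cantor}
Assume in addition that, for every $t$, the field $\bb(\cdot,t)$ has an approximate
limit at $\hh$--a.e.\ $x\notin\NN$. Then $\Div^c_x\B(\cdot,t)$ is the intrinsic Cantor
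part of $\Div_x\B(\cdot,t)$.
\end{proposition}

\begin{proof}
Let $\mu:=\Div_x\B(\cdot,t)=\theta\,|\mu|$, with $|\theta|=1$. Since $\NN$ has
$\sigma$--finite $\hh$ measure, it suffices to show that $|\mu|(E)=0$ for every Borel
set $E\subset\R^N\setminus\NN$ with $\hh(E)<\infty$.

As in Lemma~\ref{l:rep}, $\B(\cdot,t)$ has an approximate limit at $\hh$--a.e.\
$x\in E$, and there $\eps\,(\rho_\eps*\mu)(x)\to0$ by \eqref{f:blow}. Moreover,
$|\mu|$--a.e.\ $x$ is a Lebesgue point of $\theta$ with respect to $|\mu|$ at which
$|\mu|(B_r(x))=O(r^{N-1})$, by \cite[Theorem~2.56]{AFP} and $|\mu|\ll\hh$. So, for
$|\mu|$--a.e.\ $x\in E$,
\[
\eps\,(\rho_\eps*|\mu|)(x)=\theta(x)\,\eps\,(\rho_\eps*\mu)(x)+o(1)\to0 ,
\]
that is, $|\mu|(B_r(x))=o(r^{N-1})$. By \cite[Theorem~2.56]{AFP} again, $|\mu|(E)=0$.
\end{proof}

If (vi) is read literally, as convergence of the averages, the intrinsic version can
fail. The example uses a smooth function in the sense of Zygmund \cite{Zyg}.

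\begin{example}
Let $N=2$, and set
\[
f(s):=\sum_{k\ge1}\frac{\sin(2^ks)}{2^k\sqrt{k}},\qquad
S_n(s):=\sum_{k=1}^n\frac{\cos(2^ks)}{\sqrt{k}},\qquad
\bb(x,t):=\A(x):=\chi_{\{x_2>f(x_1)\}}\,e_2 .
\]
Then $\sigma=\Div\A$ is the image of $\mathcal L^1$ under $s\mapsto(s,f(s))$.
Assumptions (i)--(iii), and (iv) of \cite{CD}, clearly hold. Taylor's formula for the
terms with $k\le n$, and the trivial bound for the others, give
\[
|f(s+h)-f(s)-h\,S_n(s)|\le C\,n^{-1/2}\,2^{-n}\qquad\text{for }|h|\le2^{-n}.
\]
Let $p=(s,f(s))$ and $2^{-n-1}<r\le2^{-n}$. Over $[s-r,s+r]$, the graph of $f$ thus
lies within vertical distance $o(r)$ of the line through $p$ with slope $S_n(s)$.
Hence the averages of $\A$ over $B_r(p)$ tend to $e_2/2$, so that (vi) holds at every
point of the plane, and
\[
\frac{\sigma(B_r(p))}{r}=\frac{2}{\sqrt{1+S_n(s)^2}}+o(1).
\]

By Weiss's law of the iterated logarithm \cite{Weiss}, the upper limit of
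$\pm S_n/(2a_n\log\log a_n)^{1/2}$, where $a_n:=\frac12\sum_{k\le n}k^{-1}$, equals
$1$ a.e. So, for a.e.\ $s$, the sequence $S_n(s)$ is unbounded above and below, while
its increments tend to zero. Consequently $\sigma(B_r(p))/r$ has lower limit $0$ and
upper limit $2$ for $\sigma$--a.e.\ $p$.

We apply \cite[Theorem~2.56]{AFP} twice. First, $\sigma(\NN)=0$ implies
$\mathcal H^1(\NN)=0$, so (v) and (vii) hold. Second, $\sigma$ is concentrated on a
set of $\sigma$--finite $\mathcal H^1$ measure, so its absolutely continuous part and
its intrinsic Cantor part both vanish. The intrinsic version of \eqref{f:main} with
$u\equiv1$ would then give $\Div\A=0$, which is false.
\end{example}

\end{document}
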